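\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\U}{\operatorname{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rest}{\restriction}

\title{Exotic transitive groups on the Hilbert sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Montgomery--Samelson--Borel classification of groups acting transitively on spheres does not extend to the separable Hilbert space.
For every $k\geq1$ there are continuum many pairwise non-conjugate closed groups of linear isometries that are transitive on orthonormal $k$-tuples and not on orthonormal $(k+1)$-tuples.
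None of them preserves a complex or a quaternionic structure on the real Hilbert space.

\noindent
{\bf MSC (2020):}
22F50,
46B04,
46C05,
47A20.

\noindent
{\bf Keywords:}
Transitive group of isometries, orthogonal group, unitary dilation, rotation problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Two classification problems are attached to groups of linear isometries that act transitively on a unit sphere.
The first one asks for the spaces.
This is Mazur's rotation problem, whether a separable Banach space carrying such a group has to be a Hilbert space; see the survey~\cite{CFR}.
The second one fixes the Euclidean norm and asks for the groups.
In finite dimensions it was solved by Montgomery and Samelson~\cite{MS} and Borel~\cite{Bor1,Bor2}: a closed connected subgroup of $\mathrm O(d)$ which is transitive on the sphere is conjugate to one of
$$\mathrm{SO}(d),\quad \mathrm U(\tfrac d2),\quad \mathrm{SU}(\tfrac d2),\quad \mathrm{Sp}(\tfrac d4),\quad \mathrm{Sp}(\tfrac d4)\mathrm U(1),\quad \mathrm{Sp}(\tfrac d4)\mathrm{Sp}(1),$$
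or to $\mathrm G_2$, $\mathrm{Spin}(7)$, $\mathrm{Spin}(9)$ in dimensions $7$, $8$, $16$.
In particular, for $d\geq9$ only $\mathrm{SO}(d)$ is transitive on orthonormal pairs.

Now let $H$ be the separable infinite-dimensional real Hilbert space, and give its orthogonal group the strong operator topology.
Let us call a closed subgroup \emph{classical} if it is the whole group or normalizes a complex or a quaternionic structure on $H$.
This covers the counterparts of all the infinite series above.
The infinite-dimensional form of the Montgomery--Samelson problem asks whether every closed subgroup that is transitive on the sphere is classical.
We have found neither an answer nor a non-classical example in the literature.

The known candidates fail for one of two reasons.
By Kadison's theorem~\cite{Kad}, the unitary group of any irreducible unital C*-algebra is transitive, but it is dense in the full unitary group.
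On the other hand, there are interesting closed groups all of whose orbits in the sphere are dense.
The normalizer of $L_\infty[0,1]$ acting on $L_2[0,1]$ is one (see~\cite[Section~1]{CFR}), and by the theorem of Connes and St\o rmer~\cite{CS} so is the normalizer of a factor of type $\mathrm{III}_1$ in standard form.
These groups are not transitive, since they cannot move a separating vector to a non-separating one.
The same gap between dense orbits and a single orbit is the main difficulty in Mazur's problem.

We answer the question in the negative, over both the real and the complex scalars.
Call an orthonormal $k$-tuple a \emph{$k$-frame}.
Given an integer $k\geq1$ and a number $\theta$ with $\frac k{k+2}<\theta<1$, we shall construct a closed group $G$ of surjective linear isometries of $H$ with the following properties.
\begin{enumerate}
\item[(i)] $G$ acts transitively on the $k$-frames of $H$.
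\item[(ii)] There are $(k+1)$-frames $(a_i)$, $(b_j)$ such that $|\det[\ip{ga_i}{b_j}]|\leq\theta$ for all $g\in G$.
\item[(iii)] Every operator of norm at most $\theta^{1/(k+1)}$ is a limit of elements of $G$ in the weak operator topology.
\end{enumerate}
By (ii), the orbit of $(a_i)$ is not even dense among the $(k+1)$-frames.
It follows from (iii) that $G$ has the same invariant subspaces as the full isometry group in every tensor power of $H$, and so it is not classical.
Moreover, the pair $(k,\theta)$ can be recovered from the conjugacy class of $G$.

The group is obtained by enlarging the space repeatedly and adjoining free generators, in the manner of Lusky's construction of almost transitive Banach spaces~\cite{Lus}.
The enlargements are the free dilations of Bo\.zejko~\cite{Boz}.
The new point is that a contraction may fix a $k$-dimensional subspace and still shrink every $(k+1)$-dimensional volume.
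This leaves enough room to move $k$-frames without ever violating (ii).
Exact transitivity then comes from an approximate back-and-forth argument, of the kind used by Kubi\'s and Solecki~\cite{KS}.

We stress that the norm remains Euclidean, so Mazur's problem itself is not settled here.
We do obtain a negative answer to its analogue for operator spaces, in which homogeneous Hilbertian operator spaces take the place of Hilbert spaces.

\section{Preliminaries}

The scalar field $\K$ is either $\mathbb R$ or $\mathbb C$, and all Hilbert spaces are separable.
A \emph{contraction} is a linear operator of norm $\leq1$, and a \emph{unitary} is a surjective linear isometry, also in the real case.
The group of unitaries of $H$, with the strong operator topology, is denoted by $\U(H)$.
The \emph{weak closure} of a subgroup of $\U(H)$ is its closure in the weak operator topology, taken among all contractions of $H$.
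If $H_0\subseteq H$ is a closed subspace with orthogonal projection $P$, then the \emph{compression} of an operator $T$ to $H_0$ is $PT\rest H_0$.

We identify a $k$-frame with a linear isometric embedding $x\colon\K^k\to H$, and we measure the distance between frames by the operator norm.
Thus $x^*x=I$, and $xx^*$ is the orthogonal projection onto the range of $x$.

From now on we fix
$$k\geq1,\qquad m=k+1,\qquad \frac k{k+2}<\theta<1.$$
We write $\Lambda H$ for the $m$th exterior power of $H$, that is, the Hilbert space of antisymmetric tensors in $H^{\otimes m}$, normalized so that
$$\ip{a_1\wedge\dots\wedge a_m}{b_1\wedge\dots\wedge b_m}=\det[\ip{a_i}{b_j}].$$
Given an operator $T$ on $H$, let $\Lambda T$ be the restriction of $T^{\otimes m}$ to $\Lambda H$.
The map $T\mapsto\Lambda T$ preserves products and adjoints, and $\norm{\Lambda T}\leq\norm T^m$.
A telescoping sum shows that
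\begin{equation}\label{EqTele}
\norm{\Lambda S-\Lambda T}\leq m\norm{S-T}
\end{equation}
whenever $S$ and $T$ are contractions.

\subsection{Dilating contractions}

Let $(T_i)_{i\in J}$ be a family of operators on $H$ and let $w$ be an element of the free group with generators $(s_i)_{i\in J}$.
We denote by $w(T)$ the operator obtained from the reduced word of $w$ by substituting $T_i$ for $s_i$ and $T_i^*$ for $s_i^{-1}$.
The empty word gives the identity.
Note that $w^{-1}(T)=w(T)^*$.

The following fact is due to Bo\.zejko; for a single contraction it is the dilation theorem of Sz.-Nagy.
We include the short proof.

\begin{lemma}[cf.~\cite{Boz}]\label{LmDilation}
Let $(T_i)_{i\in J}$ be a countable family of contractions on $H$.
Then there are a Hilbert space $K\supseteq H$ and unitaries $(U_i)_{i\in J}$ on $K$ such that, for every $w$, the compression of $w(U)$ to $H$ equals $w(T)$.
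If $T_i$ is a unitary then $U_i$ extends $T_i$.
\end{lemma}

\begin{proof}
Enumerate the free group so that each reduced word comes after all of its proper initial segments.
We define inductively isometric embeddings $V_w$ of $H$ into an increasing sequence of Hilbert spaces, in such a way that
\begin{equation}\label{EqKernel}
V_v^*V_w=(v^{-1}w)(T)\qquad\text{for all }v,w.
\end{equation}
For the empty word $e$ we let $V_e$ be the identity of $H$.
Suppose that $w=us$ is the next reduced word, where $s$ is its last letter.
Add a new copy of $H$ as an orthogonal summand and put
$$V_w=V_u\,s(T)\ \oplus\ \bigl(I-s(T)^*s(T)\bigr)^{1/2},$$
where the second component takes values in the new summand.
Then $V_w^*V_w=I$.
If $v$ was listed before $w$, then $w$ is not an initial segment of $v$, so the reduced word of $v^{-1}w$ is that of $v^{-1}u$ followed by $s$.
Hence
$$V_v^*V_w=V_v^*V_u\,s(T)=(v^{-1}u)(T)\,s(T)=(v^{-1}w)(T).$$
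Taking adjoints we get the formula for $V_w^*V_v$, and the induction is complete.

Let $K$ be the closed linear span of the ranges of all the $V_w$.
By~(\ref{EqKernel}), the rule $U_iV_wf=V_{s_iw}f$ preserves inner products, therefore it defines a unitary $U_i$ on $K$.
We have $w(U)V_e=V_w$, so the compression of $w(U)$ to $H$ is $V_e^*V_w=w(T)$.

Finally, suppose that $T_i$ is a unitary and $f\in H$.
The projection of $U_if$ to $H$ is $T_if$, which has the same norm as $U_if$.
Thus $U_if=T_if$.
\end{proof}

\subsection{Tame contractions}

We shall say that a contraction $T$ on $H$ is \emph{tame} if there is $\lambda\in[0,1]$ such that
$$\norm{\Lambda T-\lambda I}\leq\theta(1-\lambda).$$
The adjoint of a tame contraction is tame.
So is its compression to any closed subspace $H_0$, because the exterior power of this compression is the compression of $\Lambda T$ to $\Lambda H_0$.
Taking $\lambda=0$, we see that every operator of norm at most $\theta^{1/m}$ is tame.
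The purpose of the definition is explained by the next observation.

\begin{lemma}\label{LmNorm}
Let $N$ be a norm on $\Lambda H$ satisfying $\theta\norm\xi\leq N(\xi)\leq\norm\xi$ for all $\xi$, and let $T$ be tame.
Then $N(\Lambda T\xi)\leq N(\xi)$ for all $\xi\in\Lambda H$.
\end{lemma}

\begin{proof}
We have
$$N(\Lambda T\xi)\leq\lambda N(\xi)+\norm{\Lambda T\xi-\lambda\xi}\leq\lambda N(\xi)+(1-\lambda)\theta\norm\xi\leq N(\xi).\qedhere$$
\end{proof}

The crucial fact is that tame contractions suffice for moving $k$-frames.
Define
$$C=\frac{4(k+1)}{(k+2)\theta-k},\qquad \delta_0=\frac2{(k+2)C},\qquad M=2(C+2).$$
These constants are positive by our assumption on $\theta$.

\begin{lemma}\label{LmMove}
Let $x,y$ be $k$-frames in $H$ with $\delta=\norm{x-y}\leq\delta_0$.
Then there is a tame contraction $T$ on $H$ such that $Tx=y$ and $\norm{T-I}\leq(C+2)\delta$.
\end{lemma}

\begin{proof}
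Put $t=C\delta$, so that $0\leq t\leq2/(k+2)<1$.
Let $P=xx^*$, $Q=yy^*$, and define
$$T=yx^*+(1-t)(I-Q)(I-P),\qquad S=P+(1-t)(I-P).$$
Obviously $Tx=y$.
The two summands of $T$ have orthogonal ranges, hence
$$\norm{Tf}^2\leq\norm{Pf}^2+\norm{(I-P)f}^2=\norm f^2$$
for every $f\in H$.
So $T$ is a contraction, and clearly so is $S$.
Next,
$$T-S=(y-x)x^*-(1-t)Q(I-P),$$
and $\norm{Q(I-P)}=\norm{(I-P)y}=\norm{(I-P)(y-x)}\leq\delta$.
Therefore
$$\norm{T-S}\leq2\delta\qquad\text{and}\qquad\norm{T-I}\leq2\delta+t=(C+2)\delta.$$

It remains to check that $T$ is tame.
Extend the frame $x$ to an orthonormal basis of $H$.
The wedge products of $m$ distinct basis vectors form an orthonormal basis of $\Lambda H$ consisting of eigenvectors of $\Lambda S$.
Since $m>k$, each of these products has at least one factor outside the frame $x$.
Its eigenvalue is therefore $(1-t)^j$ for some $1\leq j\leq m$, and it belongs to the interval $[1-mt,\,1-t]$.
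The midpoint of this interval is
$$\lambda=1-\frac{(k+2)t}2\in[0,1],$$
and its length is $kt$.
Thus $\norm{\Lambda S-\lambda I}\leq kt/2$.
By~(\ref{EqTele}) and the definition of $C$,
$$\norm{\Lambda T-\lambda I}\leq\frac{kt}2+2(k+1)\delta=\frac{kt}2+\frac{\bigl((k+2)\theta-k\bigr)t}2=\theta(1-\lambda).\qedhere$$
\end{proof}

\subsection{Saturated groups}

All the properties announced in the introduction will be derived from two conditions.
Let $H$ be infinite-dimensional.
A closed subgroup $G$ of $\U(H)$ will be called \emph{$(k,\theta)$-saturated} if the following hold.
\begin{enumerate}
\item[(S1)] There are $m$-frames $(a_i)$ and $(b_j)$ in $H$ such that $|\det[\ip{ga_i}{b_j}]|\leq\theta$ for every $g\in G$.
\item[(S2)] Every tame contraction on $H$ belongs to the weak closure of $G$.
\end{enumerate}
Condition (S1) keeps the group small, while (S2) makes it large.
Note that (S1) is property (ii) and that (S2) implies property (iii).

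\section{The construction}

Fix an infinite-dimensional Hilbert space $H_0$ and orthonormal vectors $a_1,\dots,a_m$, $b_1,\dots,b_m$ in it.
Put
$$a=a_1\wedge\dots\wedge a_m,\qquad b=b_1\wedge\dots\wedge b_m.$$
We shall define Hilbert spaces $H_0\subseteq H_1\subseteq\cdots$ together with countable sets $\mathcal U_n\subseteq\U(H_n)$.
Denoting by $\Gamma_n$ the group generated by $\mathcal U_n$, we require the following.
\begin{enumerate}
\item[(a)] Every element of $\mathcal U_n$ extends to an element of $\mathcal U_{n+1}$.
\item[(b)] $|\ip{\Lambda g\,a}b|\leq\theta$ for every $g\in\Gamma_n$.
\item[(c)] The compressions to $H_n$ of the elements of $\mathcal U_{n+1}$ include a weakly dense subset of the set of all tame contractions on $H_n$.
\end{enumerate}
We start with $\mathcal U_0=\{I\}$.
Condition (b) holds, because $\ip ab=0$.

Suppose that $H_n$ and $\mathcal U_n$ have been defined and satisfy (b).
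The contractions of $H_n$ form a compact metrizable space in the weak operator topology, so we may choose a countable set $\mathcal D_n$ of tame contractions which is weakly dense among all the tame ones.
Let $(T_i)_{i\in J}$ list the elements of $\mathcal U_n\cup\mathcal D_n$.
Apply Lemma~\ref{LmDilation} to this family, and let $H_{n+1}$ and $\mathcal U_{n+1}=\{U_i\colon i\in J\}$ be the resulting space and unitaries.
Conditions (a) and (c) are immediate from that lemma.

In order to verify (b) for $\Gamma_{n+1}$, consider the following norm on $\Lambda H_n$:
$$N(\xi)=\max\Bigl\{\theta\norm\xi,\ \sup_{g\in\Gamma_n}|\ip{\Lambda g\,\xi}b|\Bigr\}.$$
It satisfies $\theta\norm\xi\leq N(\xi)\leq\norm\xi$, and $N(a)=\theta$ by the inductive hypothesis.
If $T_i\in\mathcal U_n$, then $\Lambda T_i$ and $\Lambda T_i^*$ preserve $N$, because $\Gamma_n$ is a group.
If $T_i\in\mathcal D_n$, then $\Lambda T_i$ and $\Lambda T_i^*$ do not increase $N$, by Lemma~\ref{LmNorm}.
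Consequently,
$$N\bigl(\Lambda(w(T))\,a\bigr)\leq N(a)=\theta\qquad\text{for every word }w.$$
Now, an arbitrary element of $\Gamma_{n+1}$ has the form $w(U)$.
As the vectors $a_i$, $b_j$ lie in $H_n$, we get
\begin{align*}
|\ip{\Lambda(w(U))\,a}b|&=|\det[\ip{w(U)a_i}{b_j}]|=|\det[\ip{w(T)a_i}{b_j}]|\\
&=|\ip{\Lambda(w(T))\,a}b|\leq N\bigl(\Lambda(w(T))\,a\bigr)\leq\theta.
\end{align*}
This proves (b) and finishes the inductive step.

Let $H$ be the completion of $\bigcup_nH_n$.
Fix, for each $n$ and each element of $\mathcal U_n$, an extension as in (a).
Following these extensions, every element of $\mathcal U_n$ gives rise to a unitary of $H$, which maps each $H_l$ with $l\geq n$ onto itself and restricts there to an element of $\mathcal U_l$.
Let $\Gamma$ be the group generated by all these unitaries and let $G$ be the closure of $\Gamma$ in $\U(H)$.

\begin{prop}\label{PropExist}
The group $G$ is $(k,\theta)$-saturated.
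\end{prop}

\begin{proof}
Each $g\in\Gamma$ restricts to an element of $\Gamma_n$ when $n$ is large enough.
Hence (b) gives the inequality in (S1) for $g\in\Gamma$, and by continuity for $g\in G$.

For (S2), fix a tame contraction $T$ on $H$, vectors $f_1,\dots,f_l$ in the unit ball of $H$, and $\eps>0$.
Choose $n$ so that $\norm{f_i-f_i'}<\eps$ for all $i\leq l$, where $f_i'$ is the projection of $f_i$ to $H_n$.
The compression of $T$ to $H_n$ is tame.
By (c), there is $g\in\Gamma$ with $|\ip{(g-T)f_i'}{f_j'}|<\eps$ for all $i,j\leq l$.
Since $\norm{g-T}\leq2$, it follows that $|\ip{(g-T)f_i}{f_j}|<5\eps$ for all $i,j\leq l$.
\end{proof}

As $H$ is separable and infinite-dimensional, we have shown that a $(k,\theta)$-saturated group exists on the separable Hilbert space, for all admissible values of $k$ and $\theta$.

\section{Properties}

Throughout this section $G$ is an arbitrary $(k,\theta)$-saturated subgroup of $\U(H)$.
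We prove that it is transitive, that it is not classical, and that it remembers its parameters.

\subsection{Transitivity}

Effros' theorem~\cite{Eff} says that a transitive action of a Polish group on a Polish space moves nearby points by elements close to the identity; see~\cite{Cab} for its role in the rotation problem.
We proceed in the opposite direction, and establish a uniform statement of this kind first.

\begin{lemma}\label{LmMain}
Let $x,y$ be $k$-frames in $H$ with $\norm{x-y}\leq\delta_0$, let $F$ be a finite subset of the unit ball of $H$, and let $\eps>0$.
Then there exists $h\in G$ such that $hx=y$ and
$$\norm{hf-f}\leq\sqrt{M\norm{x-y}}+\eps\qquad\text{for every }f\in F.$$
\end{lemma}

We postpone the proof and derive our main theorem.

\begin{theorem}\label{ThmTrans}
The group $G$ acts transitively on the $k$-frames of $H$, and in particular on the unit sphere.
It does not act transitively on the $(k+1)$-frames.
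\end{theorem}

\begin{proof}
By Lemma~\ref{LmMain}, every orbit in the space of $k$-frames is open.
This space is connected: any two $k$-frames lie in a subspace of finite dimension greater than $k$, and the $k$-frames of such a subspace form a connected manifold.
Thus there is only one orbit.
Since every shorter frame extends to a $k$-frame, $G$ is transitive on the $j$-frames for all $j\leq k$.

By (S1), no element of $G$ maps $(a_i)$ to $(b_i)$, as the determinant would then be equal to $1$.
\end{proof}

\begin{remark}
A proper closed subgroup cannot be transitive on $k$-frames for all $k$ at once.
Indeed, such a group agrees with any given unitary on any given finite-dimensional subspace, so it is dense in $\U(H)$.
\end{remark}

We now turn to Lemma~\ref{LmMain}.
Its approximate version follows directly from (S2).

\begin{claim}\label{ClApprox}
Let $x,y$ be $k$-frames with $\norm{x-y}\leq\delta\leq\delta_0$, let $F$ be a finite subset of the unit ball, and let $\eta>0$.
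Then there is $g\in G$ such that $\norm{gx-y}\leq\eta$ and $\norm{gf-f}\leq\sqrt{M\delta}+\eta$ for every $f\in F$.
\end{claim}

\begin{proof}
Let $T$ be given by Lemma~\ref{LmMove}.
By (S2), there is a sequence $(g_n)$ in $G$ converging to $T$ in the weak operator topology.
For a unit vector $e\in\K^k$ we have
$$\norm{g_nxe-ye}^2=2-2\operatorname{Re}\ip{g_nxe}{ye}\longrightarrow2-2\operatorname{Re}\ip{Txe}{ye}=0.$$
As $\K^k$ is finite-dimensional, $\norm{g_nx-y}\to0$.
Similarly, if $\norm f\leq1$ then
$$\norm{g_nf-f}^2\longrightarrow2\operatorname{Re}\ip{(I-T)f}f\leq2\norm{I-T}\leq M\delta.$$
So $g=g_n$ works for large $n$.
\end{proof}

The estimate in the claim does not depend on $F$.
This allows us to choose each new finite set after seeing all the previous corrections.

\begin{proof}[Proof of Lemma~\ref{LmMain}]
Fix a dense sequence $(f_j)_{j\geq1}$ in the unit ball of $H$, and put $F_n=F\cup\{f_1,\dots,f_n\}$, so that $F_0=F$.
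Let $\eta_0=\norm{x-y}$ and choose numbers $0<\eta_n\leq\delta_0$, for $n\geq1$, with
$$\sum_{n=1}^\infty\bigl(\sqrt{M\eta_n}+\eta_n\bigr)\leq\eps.$$
Write $\eps_n=\sqrt{M\eta_n}+\eta_{n+1}$ for $n\geq0$.
Then
\begin{equation}\label{EqSum}
\sum_{n=0}^\infty\eps_n\leq\sqrt{M\norm{x-y}}+\eps.
\end{equation}
We construct $h_n\in G$, starting with $h_0=I$, such that
\begin{enumerate}
\item[(1)] $\norm{h_nx-y}\leq\eta_n$,
\item[(2)] $\norm{h_{n+1}f-h_nf}\leq\eps_n$ for $f\in F_n$,
\item[(3)] $\norm{h_{n+1}^{-1}f-h_n^{-1}f}\leq\eps_n$ for $f\in F_n$.
\end{enumerate}
Suppose that $h_n$ has been found and satisfies (1).
Apply Claim~\ref{ClApprox} to the frames $h_nx$ and $y$, to the set $F_n\cup h_n[F_n]$, and to $\delta=\eta_n$, $\eta=\eta_{n+1}$.
Let $g$ be the resulting element and put $h_{n+1}=gh_n$.
Then (1) holds for $n+1$.
For $f\in F_n$ we have
$$\norm{h_{n+1}f-h_nf}=\norm{g(h_nf)-h_nf}\leq\eps_n$$
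and
$$\norm{h_{n+1}^{-1}f-h_n^{-1}f}=\norm{g^{-1}f-f}=\norm{f-gf}\leq\eps_n,$$
which are (2) and (3).

By (2), (3) and~(\ref{EqSum}), both $(h_n)$ and $(h_n^{-1})$ converge at every $f_j$.
Being sequences of isometries, they converge strongly, say to $h$ and $h'$.
Multiplication is strongly continuous on bounded sets, therefore $hh'=h'h=I$.
So $h$ is a unitary, and it belongs to $G$ because $G$ is closed.
Condition (1) gives $hx=y$.
The estimate on $F$ follows by summing (2) over all $n\geq0$ and using~(\ref{EqSum}).
\end{proof}

\subsection{Comparison with the classical groups}

A proper closed subgroup of a finite-dimensional orthogonal group is always detected by some tensor.
Our groups behave quite differently.

\begin{theorem}\label{ThmTensor}
Let $n\geq1$ and let $A$ be a bounded operator on the Hilbert space $H^{\otimes n}$.
If $A$ commutes with $g^{\otimes n}$ for every $g\in G$, then it commutes with $U^{\otimes n}$ for every $U\in\U(H)$.
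Consequently, $G$ and $\U(H)$ have the same closed invariant subspaces in $H^{\otimes n}$.

If $\K=\mathbb R$ then $G$ is not classical.
\end{theorem}

\begin{proof}
Let $r=\theta^{1/m}$ and fix $U\in\U(H)$.
The operator $rU$ is tame, so it is the weak limit of a sequence $(g_l)$ in $G$.
Testing on elementary tensors, we see that $g_l^{\otimes n}\to r^nU^{\otimes n}$ weakly.
Hence $A$ commutes with $U^{\otimes n}$.
The assertion on subspaces is the case where $A$ is an orthogonal projection.

Now let $\K=\mathbb R$.
We know from Theorem~\ref{ThmTrans} that $G\neq\U(H)$.
Suppose that $G$ normalizes a complex or a quaternionic structure.
This means that there are $p\in\{1,3\}$ and pairwise anticommuting $J_1,\dots,J_p\in\U(H)$, with $J_i^2=-I$, whose linear span is invariant under conjugation by $G$.
Conjugation preserves the operator norm, which is Euclidean on this span and has $J_1,\dots,J_p$ as an orthonormal basis.
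Therefore
$$A=\sum_{i\leq p}J_i\otimes J_i$$
commutes with $g\otimes g$ for all $g\in G$, and hence with $U\otimes U$ for all $U\in\U(H)$.
It follows that
$$\ip{A(u\otimes v)}{v\otimes u}=-\sum_{i\leq p}\ip{J_iu}v^2$$
takes the same value on all $2$-frames $(u,v)$.
However, this value is $-1$ when $v=J_1u$, and it is $0$ when $v$ is orthogonal to $u,J_1u,\dots,J_pu$.
This is a contradiction.
\end{proof}

\subsection{Recovering the parameters}

\begin{theorem}\label{ThmMany}
Let $G$ be $(k,\theta)$-saturated and let $G'$ be $(k',\theta')$-saturated.
If $G'=AGA^{-1}$ for some bounded invertible operator $A$, then $k=k'$ and $\theta=\theta'$.

In particular, for every $k\geq1$ the group $\U(H)$ has continuum many pairwise non-conjugate closed subgroups that are transitive on $k$-frames and not on $(k+1)$-frames.
\end{theorem}

\begin{proof}
For $g\in G$ the operator $AgA^{-1}$ is an isometry, so $\norm{Agf}=\norm{Af}$ for all $f\in H$.
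As $G$ is transitive on the sphere, $A$ is a multiple of a unitary, and we may assume that it is a unitary.
Then $k=k'$ by Theorem~\ref{ThmTrans}.

Consider the number
$$\vartheta(G)=\inf_{(u_i),(v_j)}\ \sup_{g\in G}\ |\det[\ip{gu_i}{v_j}]|,$$
where the infimum is taken over all pairs of $m$-frames.
It does not change under conjugation by unitaries, and $\vartheta(G)\leq\theta$ by (S1).
On the other hand, given $m$-frames $(u_i)$ and $(v_j)$, there is an operator $T$ of norm $\theta^{1/m}$ with $Tu_i=\theta^{1/m}v_i$ for all $i$.
It is tame and $\det[\ip{Tu_i}{v_j}]=\theta$, so the supremum above is at least $\theta$, by (S2).
Thus $\theta=\vartheta(G)=\vartheta(G')=\theta'$.

The last statement now follows from Proposition~\ref{PropExist} and Theorem~\ref{ThmTrans}.
\end{proof}

The bound $\theta>k/(k+2)$ was needed only in Lemma~\ref{LmMove}.
We do not know how small $\vartheta(G)$ can be for a non-classical closed group that is transitive on $k$-frames.

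\subsection{Rotations of operator spaces}

We close with an application; see~\cite{Pis} for the terminology.
An operator space that is isometric to a Hilbert space is \emph{homogeneous} if all its unitaries are complete isometries.
The complete isometries of such a space act transitively on frames of every length.
The next result shows that transitivity on frames of any fixed length does not force homogeneity.

\begin{theorem}
For every $k\geq1$ there is a separable operator space $X$, isometric to the complex Hilbert space, which is not homogeneous, although every linear isometry between subspaces of $X$ of dimension at most $k$ extends to a complete isometry of $X$ onto itself.
\end{theorem}

\begin{proof}
Let $\K=\mathbb C$, let $G$ be $(k,\theta)$-saturated for some admissible $\theta$, and let $(a_i)$, $(b_j)$ be as in (S1).
For $g\in G$, denote by $P_g$ the orthogonal projection onto the span of $ga_1,\dots,ga_m$.
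Given a matrix $u=[u_{ij}]$ with entries in $H$, define
$$\norm u_X=\max\Bigl\{\norm u_{\min},\ \sup_{g\in G}\norm{[P_gu_{ij}]}_{\mathrm{col}}\Bigr\},$$
where $\min$ and $\mathrm{col}$ refer to the minimal and the column operator space structures on $H$.
This is an operator space structure, and it induces the original norm on $H$.
Both $\min$ and $\mathrm{col}$ are homogeneous, and $P_gh=hP_{h^{-1}g}$ for $g,h\in G$.
Hence $G$ acts on $X$ by complete isometries, and the extension property follows from Theorem~\ref{ThmTrans}.

Let $u$ and $v$ be the $m\times1$ matrices with entries $a_1,\dots,a_m$ and $b_1,\dots,b_m$, respectively.
Both have minimal norm $1$.
The column norm of an $m\times1$ matrix with entries $c_j$ is $(\sum_j\norm{c_j}^2)^{1/2}$, so $\norm u_X^2=m$.
For $g\in G$, let $\sigma_1,\dots,\sigma_m$ be the singular values of the matrix $[\ip{ga_i}{b_j}]$.
They do not exceed $1$ and their product is at most $\theta$, so one of them is at most $\theta^{1/m}$.
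Therefore
$$\sum_j\norm{P_gb_j}^2=\sum_j\sigma_j^2\leq k+\theta^{2/m}.$$
It follows that $\norm v_X^2\leq k+\theta^{2/m}<m$.
Thus a unitary mapping $(a_i)$ to $(b_i)$ is not a complete isometry of $X$.
\end{proof}

\end{document}
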